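\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{{\rm d}}
\newcommand{\D}{{\cal D}}
\newcommand{\R}{{\cal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}[1]{\par\bigskip{\bf #1}}
\newcommand{\pf}{\par\noindent{\it Proof.} }

\begin{document}
\title{Best Choice from an Unknown Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We find the asymptotic price of not knowing the distribution in the best-choice problem, assuming only that the sample maximum has a limit law. The optimal probability is a continuous function of the extreme value index $\gamma$. One stopping rule, which is told neither the distribution nor $\gamma$, comes arbitrarily close to it. There is a phase transition at $\gamma=-1/2$. For $\gamma\geq-1/2$ the optimum is the full-information value $0.580\ldots$, and the full-information value of Robbins' problem can be approached as well. For $\gamma<-1/2$ ignorance has a positive price, whose exact asymptotics we find at the critical point. The optimum equals $1/e$ only for the index $\gamma=-1$ of the uniform distribution, and tends to Petruccelli's constant $0.435\ldots$ as $\gamma\to-\infty$.

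\section{Introduction}

Three constants recur in the literature on best choice. Let $X_1,\ldots,X_n$ be independent with a continuous distribution function $G$, and for a stopping rule $\tau$ let
$$W_n(\tau,G)=P(X_\tau=\max(X_1,\ldots,X_n)).$$
When $G$ is known, the optimum tends to $v_F=0.580164\ldots$ \cite{GM,SamFI}. When only relative ranks may be used, it tends to $1/e$. The intermediate case of {\it partial information} is understood through examples. If $G$ is known to be normal, the minimax probability still tends to $v_F$; Petruccelli \cite{PetTh,Pet} gave sufficient conditions for a location-scale family to behave in this way. If $G$ is known to be uniform, the limit is only $1/e$ \cite{Stewart,SamU}. If $G$ is uniform on an interval of known length, the limit is the third constant, $v_P=0.43517\ldots$ \cite{Pet}.

Gnedin \cite{Gn} obtained $v_F$ and $v_P$ as stopping values for Markov chains of box areas in the planar Poisson process (PPP), which explained why $v_P$ also appears in seemingly unrelated problems. But the examples leave two basic questions open. What separates the normal distribution from the uniform? And can anything better than $1/e$ be achieved when no parametric family is given? We answer both for all distributions whose maxima have a limit law.

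Put $\psi_\gamma(\xi)=(\xi^{-\gamma}-1)/\gamma$, with $\psi_0(\xi)=-\log\xi$. Let $\D_\gamma$ be the class of continuous $G$ for which there are $a_n>0$ and $b_n$ with
\begin{equation}\label{doa}
\frac{G^{-1}(e^{-\xi/n})-b_n}{a_n}\to\psi_\gamma(\xi)\qquad\mbox{for all }\xi>0.
\end{equation}
This is convergence of the normalised maximum, written in terms of quantiles. So $\D_\gamma$ is the continuous part of the domain of attraction with index $\gamma$ \cite{HF}. The normal, gamma and lognormal laws have $\gamma=0$, and the Pareto and Student laws have $\gamma>0$. A density asymptotic to a multiple of $(\theta-x)^{\alpha-1}$ at its upper endpoint $\theta$ has $\gamma=-1/\alpha$. Call a rule {\it affine invariant} if its decisions are unchanged by increasing affine maps of the data.

\begin{theorem}\label{T1}
There is a function $w$ on the real line with the following properties.
\begin{itemize}
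\item[\rm(a)] For every $\eta>0$ there is one sequence $(\tau_n)$ of affine invariant rules such that, for all $\gamma$ and all $G\in\D_\gamma$,
$$\liminf_{n\to\infty}W_n(\tau_n,G)\geq w(\gamma)-\eta.$$
\item[\rm(b)] For every $\gamma$ and every sequence $(\tau_n)$ of rules, which may be randomised and may depend on $\gamma$, some $G\in\D_\gamma$ has
$$\liminf_{n\to\infty}W_n(\tau_n,G)\leq w(\gamma).$$
\end{itemize}
\end{theorem}

The three constants all belong to this one function.

\begin{theorem}\label{T2}
The function $w$ is continuous and takes values in $[1/e,v_F]$. Moreover,
\begin{itemize}
\item[\rm(i)] $w(\gamma)=v_F$ if and only if $\gamma\geq-1/2$;
\item[\rm(ii)] with $t_F=0.804352\ldots$ the full-information threshold,
$$v_F-w(-\tfrac12-\eps)\sim4(1-e^{-t_F})\,\eps\log\frac1\eps\qquad(\eps\downarrow0);$$
\item[\rm(iii)] $w(\gamma)=1/e$ if and only if $\gamma=-1$;
\item[\rm(iv)] $w(\gamma)\to v_P$ as $\gamma\to-\infty$.
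\end{itemize}
\end{theorem}

Thus for the usual unbounded distributions, knowledge of $G$ is asymptotically worth nothing. At the other extreme, the uniform distribution, on which the classical negative results are built, has the only tail index for which the observed values are of no use.

For $\gamma\geq-1/2$ we prove more: an observer ignorant of $G$ can imitate {\it any} full-information rule. In particular, in the expected rank problem she can approach the value of Robbins' problem, which is below $2.33$, whereas rank rules give $3.87$.

The distribution is fixed in Theorem \ref{T1} while $n$ grows, and the convergence is not claimed to be uniform in $G$. So there is no conflict with results such as \cite{SamU,CDFS}, where the worst distribution is chosen for each $n$. The closest nonparametric work is that of Goldenshluger and Zeevi \cite{GZ}. They maximise $EX_\tau$ and show that rank rules are first-order optimal in the Gumbel and Weibull domains. Kim, Grebennikova and Perchet \cite{KGP} attain the full-information asymptotics for that objective within a parametric family. The index $-1/2$ is familiar in statistics as the boundary of regular estimation of an endpoint \cite{Wood,Hall,Smith}. Its role in optimal stopping appears to be new.

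Section 2 defines $w$ as the value of a stopping problem for a PPP observed up to an unknown affine map, and transfers policies from this problem to finite samples. Section 3 proves Theorem \ref{T1} and the continuity of $w$. Section 4 proves the rest of Theorem \ref{T2}. Section 5 treats other objectives.

\section{Records, shapes and the regular case}

\sub{2.1 Notation and tools.} Let $\Pi$ be the homogeneous PPP in $[0,1]\times\,]0,\infty[$. The coordinates of an atom $(t,\xi)$ are its {\it time} and {\it depth}, and the {\it best} atom is the one of least depth. Let $\xi_1(t)<\xi_2(t)<\ldots$ be the depths of the atoms that have arrived by time $t$, and $T_1(t),T_2(t),\ldots$ their times. The sequence $(t\xi_j(t))$ is distributed like $(\Gamma_j)$, where $\Gamma_j=E_1+\ldots+E_j$ is a sum of independent standard exponentials. The $T_j(t)$ are uniform on $[0,t]$, independent of each other and of the depths. Write
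$$D_t=\big(t,\,(T_j(t),\xi_j(t))_{j\geq1}\big)$$
for the data at time $t$.

A {\it record} occurs at $t$ if $T_1(t)=t$. By the Mecke formula \cite{LP}, sums over the record times $\rho$ satisfy
\begin{equation}\label{mecke}
E\sum_\rho f(D_\rho)=\int_0^1\dd t\int_0^\infty E[f(D_t^{\xi});\,\xi<\xi_1(t)]\,\dd\xi
=\int_0^1E[f(D_t)\,|\,T_1(t)=t]\,\frac{\dd t}{t}
\end{equation}
for $f\geq0$, where $D_t^\xi$ is $D_t$ with the atom $(t,\xi)$ added. The conditioning does not change the law of the depths or of the other times.

The total variation distance $\|\cdot\|$ between Poisson processes with intensities $\lambda,\lambda'$ satisfies \cite{Reiss}
\begin{equation}\label{tv}
\|\cdot\|\leq\int|\lambda-\lambda'|,\qquad\|\cdot\|^2\leq\int(\sqrt\lambda-\sqrt{\lambda'})^2 .
\end{equation}
Finally, for $0<\beta<1$,
\begin{equation}\label{lin}
\Gamma_j^\beta-j^\beta=\beta j^{\beta-1}(\Gamma_j-j)+r_j,\qquad (Er_j^2)^{1/2}\leq3j^{\beta-1}.
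\end{equation}
Indeed, the inequalities between arithmetic, geometric and harmonic means give $0\leq1+\beta(x-1)-x^\beta\leq(x-1)^2$ for $x>0$, and $E(\Gamma_j-j)^4\leq9j^2$.

\sub{2.2 Policies and their regret.} Given $\delta>0$ and an integer $m$, call an atom a {\it candidate} if it arrives after $\delta$ and is among the $m$ best so far. The expected number of candidates is $m\log(1/\delta)$. A {\it policy} is specified by $\delta$, $m$ and a Borel set $A$. It stops at the first candidate with $D_t\in A$, and makes no choice ($\tau=\infty$) if there is none. Let $W(\tau)$ be the probability that $\tau$ selects the best atom. Skipping non-records cannot decrease $W$, so we take $m=1$ whenever best choice is the objective.

We recall some facts from \cite[Section 2]{Gn}. The {\it box area} of a record $(t,\xi)$ is $B=(1-t)\xi$. Given the past, the probabilities of no further record and of exactly one are $p_0(B)$ and $p_1(B)$, where
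$$p_0(b)=e^{-b},\qquad p_1(b)=e^{-b}\int_0^b\frac{e^x-1}{x}\,\dd x .$$
The difference $p_0-p_1$ changes sign once, at $t_F$. The optimal probability after skipping the record is $v(B)$. The function $v$ is $C^1$ and increasing, with $v=p_1$ on $[0,t_F]$ and $v(\infty)=v_F$. It satisfies $v(B)=E[\max(p_0,v)(B')\,|\,B]$, where $B'$ is the box area of the next record, and the payoff is $0$ if there is none. Hence $\Delta=p_0-v$ is strictly decreasing and Lipschitz, with $|\Delta|\leq1$,
\begin{equation}\label{slope}
\Delta(t_F)=0,\qquad\Delta'(t_F)=-(1-e^{-t_F})/t_F .
\end{equation}
Say that a policy {\it errs} at a record if it stops there with $B>t_F$, or skips the record with $B<t_F$.

\begin{lemma}\label{Lreg}
The regret $\R=v_F-W(\tau)$ of a policy satisfies
$$\R=E\sum_{\rho\leq\tau}|\Delta(B_\rho)|\,1_{\{\tau\ {\rm errs\ at}\ \rho\}}\,,\qquad P(\tau<t)\leq2(t+\R).$$
\end{lemma}
\pf Compared with $\max(p_0,v)(B)$, stopping at a record loses $\Delta(B)_-$ and skipping it loses $\Delta(B)_+$. Telescope over the records after a time $\delta'<\delta$. This gives the identity with the sum restricted to $\rho>\delta'$ and with $Ev((1-\delta')\xi_1(\delta'))$ in place of $v_F$. Now let $\delta'\to0$.

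The best atom arrives before $t$ with probability $t$, and $v\leq v_F$. So $W(\tau)\leq t+v_FP(\tau\geq t)$, and the inequality follows from $v_F>1/2$. $\Box$

\sub{2.3 What the shape reveals.} Give each atom the {\it score} $\psi_\gamma(\xi)$, and suppose the scores are seen only up to an unknown increasing affine map. With $x_j=\psi_\gamma(\xi_j(t))$, the observer then knows the {\it shape}
$$S^\gamma_t=\big(t,\,(T_j(t))_{j\geq1},\,(s_j)_{j\geq1}\big),\qquad s_j=\frac{x_1-x_j}{x_1-x_2}\,.$$
The shape at time $t$ determines all earlier shapes. A policy is {\it $\gamma$-invariant} if its acceptance condition depends only on $S_t^\gamma$. Define
\begin{equation}\label{w}
w(\gamma)=\sup\{W(\tau):\ \tau\mbox{ is a $\gamma$-invariant policy}\}.
\end{equation}
By Lemma \ref{Lreg}, $w\leq v_F$. For $\gamma<0$ we write throughout
$$\beta=-\gamma,\qquad\alpha=1/\beta,\qquad y_j(t)=\xi_j(t)^\beta ,$$
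and call the differences $y_j-y_1$ the {\it gaps}.

\begin{lemma}\label{Lshape}
If $\gamma\geq-1/2$, every policy coincides a.s.\ with a $\gamma$-invariant one. If $\gamma<0$, the same is true of every policy which uses only the times and the gaps.
\end{lemma}
\pf Fix $t$ and recall that $\xi_j/j\to1/t$ a.s.

If $\gamma>0$, then $s_j$ has a limit $s_\infty$, and $s_\infty-s_j$ is proportional to $\xi_j^{-\gamma}$. If $\gamma=0$, then $s_j=\log(\xi_j/\xi_1)/\log(\xi_2/\xi_1)$, and $s_j/\log j\to1/\log(\xi_2/\xi_1)$. In both cases the shape determines all ratios $\xi_i/\xi_j$, hence also $\xi_i=\lim_j(j/t)\,\xi_i/\xi_j$.

If $\gamma<0$, then $s_j(t/j)^\beta\to1/(y_2-y_1)$, so the shape determines the gaps. With $\Gamma_j=t\xi_j$, it therefore determines the variables
$$(j/t)^\beta-(y_j-y_1)=y_1-t^{-\beta}(\Gamma_j^\beta-j^\beta).$$
Let $\beta\leq1/2$, and average these over $j=4,4^2,\ldots,4^K$. The linear terms of (\ref{lin}) with indices $4^k$ and $4^l$ have covariance between $0$ and $2^{-|k-l|}$, and the remainders tend to $0$ in $L^2$. So the averages converge to $y_1$ in $L^2$, and the shape determines all depths a.s.

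Apply this at the single time $t=\delta$. At any later time the shape gives the scores up to an affine map. That map is fixed by the two best scores from before $\delta$, and its scale is fixed by their gap. $\Box$

\medskip
The policy `stop at the first record after $\delta$ with $B\leq t_F$' has regret $O(\delta)$, by Lemma \ref{Lreg} and (\ref{mecke}). Consequently
\begin{equation}\label{regular}
w(\gamma)=v_F\qquad\mbox{for }\gamma\geq-1/2 .
\end{equation}

\sub{2.4 Coupling.} We embed the sample in $\Pi$ as in \cite{GnFI,GnRank}. Cut the time axis into $n$ equal strips. Let $\xi^*_j$ be the least depth in the $j$th strip, and put
$$X_j=G^{-1}(e^{-\xi^*_j/n}).$$
These variables are independent with law $G$, and a smaller depth gives a larger observation. Say that a rule $\tau_n$ for the sample {\it imitates} $\tau$ if it selects the observation generated by the atom that $\tau$ selects, or if neither makes a choice. The rank of that observation in the sample is then at most the rank of the atom in $\Pi$.

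\begin{lemma}\label{Lim}
Let $\tau$ be a $\gamma$-invariant policy with parameters $\delta,m$, and let $\eta>0$. There are an open interval $I\ni\gamma$ and affine invariant rules $\tau_n$ such that, for every $\gamma'\in I$,
\begin{itemize}
\item[\rm(i)] $w(\gamma')\geq W(\tau)-\eta$;
\item[\rm(ii)] if $G\in\D_{\gamma'}$, then with probability at least $1-\eta$ the rule $\tau_n$ imitates $\tau$ for all large $n$.
\end{itemize}
The rule $\tau_n$ stops only at indices $j>\delta n$ of relative rank at most $m$.
\end{lemma}
\pf Let $\nu(\cdot)$ be the expected number of candidates whose shape $S^\gamma_t$ lies in a given set. This is a finite Borel measure on a countable product of lines. Bounded continuous functions of finitely many coordinates are dense in $L^1(\nu)$. Approximate the indicator of the acceptance set $A$ by such a function, and subtract a constant in $]1/4,3/4[$ which is not an atom of its distribution. We obtain a continuous $\varphi$, depending on $t$ and on the $k$ best atoms only, such that
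$$\nu(\varphi=0)=0,\qquad\nu(A\,\triangle\,\{\varphi>0\})<\eta/2 .$$

There are finitely many candidates, and $S_t^{\gamma'}$ is coordinatewise continuous in $\gamma'$. Hence for all $\gamma'$ in some interval $I\ni\gamma$ the following event has probability at least $1-\eta$: at every candidate, $\varphi(S_t^{\gamma'})$ is positive if $S^\gamma_t\in A$ and negative otherwise. On this event the $\gamma'$-invariant policy with acceptance set $\{\varphi>0\}$ agrees with $\tau$. This proves (i).

Let $\tau_n$ stop at the first $j>\delta n$ at which $X_j$ has relative rank at most $m$ and $\varphi>0$. Here $\varphi$ is evaluated on the $k$ largest of $X_1,\ldots,X_j$, with indices divided by $n$ as times. Consider the finitely many atoms of depth at most $\xi_{\max(k,m)}(\delta)$. For large $n$ they lie in distinct strips, none of which contains $\delta$. Then the indices considered by $\tau_n$ correspond exactly to the candidates. By (\ref{doa}) the arguments of $\varphi$ converge to those of $\varphi(S_t^{\gamma'})$, since $a_n$ and $b_n$ cancel in the ratios. This proves (ii). $\Box$

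\medskip
In particular, $w$ is lower semicontinuous.

\medskip
{\large Example.} For $\gamma>-1/2$ three order statistics suffice. Let $x',x'',x'''$ be the $k$th, $2k$th and $4k$th largest of the first $\delta n$ observations, and let
\begin{equation}\label{pick}
\hat\gamma=\log_2\frac{x'-x''}{x''-x'''}
\end{equation}
be Pickands' estimate \cite{Pick}. Stop at the first later record $X_j$, $j<n$, which exceeds
$$x'-(x'-x'')\,\frac{\psi_{\hat\gamma}(\delta\xi/k)}{\psi_{\hat\gamma}(2)}\,,\qquad\xi=\frac{t_F}{1-j/n}\,.$$
This is a standard estimate of a high quantile \cite{HF}. In the Poisson limit the three depths, and hence $\hat\gamma$, have errors $O_P(k^{-1/2})$ (relative for the depths). So the threshold equals $\psi_\gamma(\xi)+O_P(k^{-1/2}(1+k^{-\gamma})\log^2k)$. Letting $n\to\infty$, then $k\to\infty$, then $\delta\to0$, the probability of best choice tends to $v_F$.

\section{Unknown endpoint -- the minimax theorem}

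\sub{3.1 A Bayes problem.} Let $\gamma<-1/2$, so that $0<\alpha<2$. Let $\Pi^\theta$ be the image of $\Pi$ under $\xi\mapsto x=\theta-\xi^\beta$. It is a Poisson process with intensity
$$\lambda_\theta(x)=\alpha(\theta-x)^{\alpha-1}1_{\{x<\theta\}}$$
per unit time. A $\gamma$-invariant policy can be run on $\Pi^\theta$ without knowing $\theta$. The extreme value laws
$$H_\theta(x)=\exp(-(\theta-x)^\alpha),\qquad x\leq\theta,$$
belong to $\D_\gamma$. A sample of size $n$ from $H_\theta$, multiplied by $n^\beta$, has exactly the law of the strip maxima of $\Pi^{n^\beta\theta}$.

Fix $M\geq2L>0$, and split $\Pi^\theta$ into the finite part $\Pi^\theta_+$ above level $-M$ and the independent part $\Pi^\theta_-$ below it. Suppose that $\theta$ is uniform on $[-L,L]$ and that only $\Pi^\theta_+$ is observed. Let $V=V(\alpha,L,M)$ be the optimal probability of stopping at its highest atom. By the first bound in (\ref{tv}), $V$ is continuous in $\alpha$. Put
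$$\omega=\omega(\alpha,L,M)=\sup_{|\theta|\leq L}\|\Pi^\theta_--\Pi^0_-\|+e^{-(M-L)^\alpha}.$$
The last term bounds the probability that $\Pi^\theta_+$ is empty. For $x<-M$ and $|\theta|\leq L$ we have $(\sqrt{\lambda_\theta}-\sqrt{\lambda_0})^2\leq CL^2|x|^{\alpha-3}$ with an absolute constant $C$. So the second bound in (\ref{tv}) shows that $\omega\to0$ as $M\to\infty$, locally uniformly in $\alpha\in\,]0,2[$. This is where $\gamma<-1/2$ is used: the remote atoms, though infinitely many, say almost nothing about $\theta$.

\begin{lemma}\label{Lbayes}
For every $\delta\in\,]0,1[$ and every bounded interval $J$,
\begin{align}
w(\gamma)&\leq V+\omega,\label{b1}\\
\limsup_{n\to\infty}\ \sup_{\tau_n}\frac1{|J|}\int_JW_n(\tau_n,H_\theta)\,\dd\theta&\leq V+\omega,\label{b2}\\
V&\leq w(\gamma)+\delta+\frac{Ey_1(\delta)}{2L}\,.\label{b3}
\end{align}
\end{lemma}
\pf Run an invariant policy on $\Pi^\theta$. At a cost of at most $\omega$, count only wins with $\Pi_+^\theta$ nonempty, and replace $\Pi^\theta_-$ by an independent copy of $\Pi^0_-$. An observer of $\Pi^\theta_+$ can generate this copy in advance. Randomisation does not increase $V$, and (\ref{b1}) follows.

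For (\ref{b2}), cut the range of $n^\beta\theta$ into intervals of length $2L$, up to a remainder of vanishing probability. Tell the observer which interval contains the parameter. After a translation she sees the strip maxima of $\Pi^\theta$ with $\theta$ uniform on $[-L,L]$. Make the same replacement as before. Except with probability $O(1/n)$, no strip contains two atoms of $\Pi^\theta_+$. An observer of $\Pi^\theta_+$ can then follow the discrete rule. When an atom arrives she knows the maxima of all earlier strips, and she treats the atom as the maximum of its own strip. She wins whenever the discrete rule wins above $-M$.

Inequality (\ref{b3}) is a Hunt--Stein argument, as in \cite{SamU} and \cite[Section 4.1]{Gn}. Take any rule for $\Pi^\theta_+$. Restricting it to records after $\delta$ costs at most $\delta$. Its decisions are then functions of the times, the gaps and the anchor $Z=\theta-y_1(\delta)$. So the event of a win is determined by $(\Pi,Z)$. Given $\Pi$, the anchor is uniform on $[-L,L]$ shifted by $y_1(\delta)$. Therefore the laws of $(\Pi,Z)$ and $(\Pi,\theta)$ differ by at most $Ey_1(\delta)/(2L)$. With $\theta$ in place of $Z$, the rule is a mixture of policies that use only times and gaps. By Lemma \ref{Lshape} it wins with probability at most $w(\gamma)$. $\Box$

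\sub{3.2 Proof of Theorem \ref{T1}, and continuity.} Let $\gamma<-1/2$. Choosing $\delta$, then $L$, then $M$, we can make $V+\omega\leq w(\gamma)+\eta$ by (\ref{b3}). We can also make $\omega\leq\eta$ in a neighbourhood of $\alpha$. Since $V$ is continuous in $\alpha$, (\ref{b1}) shows that $w$ is upper semicontinuous at $\gamma$. At points $\gamma\geq-1/2$ upper semicontinuity follows from (\ref{regular}) and $w\leq v_F$. Together with Lemma \ref{Lim}(i), this proves that $w$ is continuous.

Part (b) is immediate for $\gamma\geq-1/2$, because the optimum with $G$ known tends to $v_F$. For $\gamma<-1/2$ we have just seen that the left side of (\ref{b2}) is at most $w(\gamma)$. Fatou's lemma, applied on every interval $J$, gives
\begin{equation}\label{ae}
\liminf_{n\to\infty}W_n(\tau_n,H_\theta)\leq w(\gamma)\qquad\mbox{for almost every }\theta .
\end{equation}

For part (a), fix $\gamma$ and apply Lemma \ref{Lim} to a nearly optimal invariant policy. By continuity of $w$ we get an open interval $I\ni\gamma$ and a sequence of rules which satisfies the inequality in (a) for all indices in $I$. By compactness, the line can be partitioned into a locally finite family of intervals $J_i$, each with closure inside one of the intervals $I$. Let $(\tau^{(i)}_n)$ be the corresponding rules.

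Set aside the first $N=\lfloor\sqrt n\rfloor$ observations, and compute (\ref{pick}) from them with $k=\lfloor\sqrt N\rfloor$. For every $\gamma$ and every $G\in\D_\gamma$ we have $\hat\gamma\to\gamma$ in probability (\cite{Pick}, \cite[Theorem 3.3.1]{HF}). If $\hat\gamma\in J_i$, apply $\tau^{(i)}_{n-N}$ to the remaining observations, which are independent of $\hat\gamma$. With probability tending to one, $J_i$ is one of the at most two intervals whose closure contains $\gamma$. The maximum is among the first $N$ observations with probability $N/n\to0$. This proves (a). $\Box$

\medskip
{\large Remark.} By (\ref{ae}), an observer who is told $G$ up to a shift may do no better than the rule in (a), which is told nothing. Conversely, the rules in (a) perform equally on all members of a location-scale family. So the minimax probability for the family generated by {\it any} $G\in\D_\gamma$ with $\gamma\geq-1/2$ tends to $v_F$, with no smoothness conditions. For $\gamma<-1/2$ a particular family may carry extra information outside the upper tail. In Petruccelli's model it comes from the lower endpoint, and raises $w(-1)=1/e$ to $v_P$.

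\section{The price of ignorance}

In this section $\gamma<-1/2$.

\sub{4.1 A two-point inequality.} Let $d(z)=\|\Pi^z-\Pi^0\|$. By scaling, the restrictions of $\Pi^\theta$ and $\Pi^{\theta+z}$ to times before $t$ are at distance $d(zt^\beta)$. By (\ref{tv}) and scaling, $d(z)^2\leq z^\alpha\int(\sqrt{\lambda_1}-\sqrt{\lambda_0})^2$. The integral is finite since $\alpha<2$, so $d(0+)=0$. Put
$$y^*_t=\Big(\frac{t_F}{1-t}\Big)^\beta,\qquad k_t(y)=\alpha y^{\alpha-1}\,|\Delta((1-t)y^\alpha)| .$$
A record at time $t$ ought to be accepted if its distance from $\theta$ is below $y^*_t$. The next lemma applies Le Cam's two-point method on either side of this boundary.

\begin{lemma}\label{Ltwo}
The regret $\R$ of any $\gamma$-invariant policy satisfies
$$\R\geq\int_0^{1/2}\dd t\int_0^{y_t^*}\min_\pm k_t(y^*_t\pm z)\,\big[1-d(2zt^\beta)-4t-2\R\big]_+\,\dd z .$$
\end{lemma}
\pf Consider configurations before time $t$ which have no atom above level $0$ and on which the policy has not yet stopped. Let $A_t$ be the set of those for which a new atom $(t,0)$ would be accepted, and $A'_t$ the set of the others. By invariance these sets do not depend on $\theta$. Write $P_\theta$ for the law of $\Pi^\theta$. Under $P_y$ the new atom has depth $y^\alpha$, so Lemma \ref{Lreg} and (\ref{mecke}) give
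$$\R=\int_0^1\dd t\left(\int_{y^*_t}^\infty k_t(y)P_y(A_t)\,\dd y+\int_0^{y^*_t}k_t(y)P_y(A'_t)\,\dd y\right).$$
For $0<z<y_t^*$,
$$P_{y^*_t+z}(A_t)+P_{y^*_t-z}(A'_t)\geq P_{y^*_t-z}(A_t\cup A'_t)-d(2zt^\beta).$$
For $t\leq1/2$ the complement of $A_t\cup A'_t$ has probability at most
$$P(\tau<t)+t\,t_F/(1-t)\leq2(t+\R)+2t .\qquad\Box$$

If $w(\gamma)$ were $v_F$, we could let $\R\to0$ in the lemma. The right side would tend to a positive number, because $d(0+)=0$. So $w(\gamma)<v_F$, and with (\ref{regular}) this proves Theorem \ref{T2}(i).

\sub{4.2 Near the critical index.} Let $\beta=1/2+\eps$ with $\eps\downarrow0$, and note that $\alpha/(2-\alpha)=1/(2\eps)$. Put
$$\ell=\log\frac1\eps\,,\qquad\sigma_t^2=2\eps\,t^{-2\beta},\qquad c=4(1-e^{-t_F}),\qquad K=[\eps\ell,\,1/\ell].$$
Uniformly on $[\eps,1]$ we have $\sigma^2_t\sim2\eps/t$. Hence $\sup_K\sigma_t\to0$ and
\begin{equation}\label{sig}
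\int_K\sigma_t^2\,\dd t\sim2\eps\ell,\qquad\int_{[\eps,1]\setminus K}\sigma_t^2\,\dd t=o(\eps\ell).
\end{equation}
By (\ref{slope}),
\begin{equation}\label{k}
k_t(y^*_t\pm z)=(c+o(1))\,z\qquad\mbox{as }\eps,t,z\to0 .
\end{equation}
We show that the least regret is $(c+o(1))\eps\ell$, which is Theorem \ref{T2}(ii).

\medskip
{\it Lower bound.} Let ${\cal N}$ be standard normal. We claim that for fixed $\mu>0$
\begin{equation}\label{lan}
d(2\mu\sqrt{2\eps})\to P(|{\cal N}|\leq\mu).
\end{equation}
Put $s=2\mu\sqrt{2\eps}$. Above level $-1$ the intensities $\lambda_s$ and $\lambda_0$ are at $L^1$-distance $(1+s)^\alpha-1\to0$, so this part can be ignored. Below $-1$ the function $f=\log(\lambda_s/\lambda_0)=(\alpha-1)\log(1+s/|x|)$ lies between $0$ and $s$, and
$$\int_{-\infty}^{-1}f^2\lambda_0\,\dd x\sim\frac{\alpha s^2}{2-\alpha}=4\mu^2 .$$
Under $P_0$ the log-likelihood ratio $\Lambda$ of this part is the compensated Poisson integral of $f$, minus $\int(e^f-1-f)\lambda_0$. Its jumps tend to $0$ uniformly, so it converges in law to $2\mu{\cal N}-2\mu^2$. The total variation distance is $E(1-e^\Lambda)_+$, which gives (\ref{lan}).

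We may assume $\R\leq\sqrt\eps$. In Lemma \ref{Ltwo} keep only $t\in K$ and $z=\sigma_t\mu$ with $\mu\leq\mu_0$. Then $2zt^\beta=2\mu\sqrt{2\eps}$. By (\ref{sig}), (\ref{k}), (\ref{lan}) and Fatou's lemma,
$$\liminf_{\eps\downarrow0}\frac{\R}{\eps\ell}\geq2c\int_0^{\mu_0}\mu\,P(|{\cal N}|>\mu)\,\dd\mu .$$
The right side tends to $c$ as $\mu_0\to\infty$.

\medskip
{\it Upper bound.} Let $\zeta=\sum_jj^{-1-2\eps}\sim1/(2\eps)$ and $c_j=j^{-1-2\eps}/\zeta$. Let $x_1>x_2>\ldots$ be the levels of the atoms of $\Pi^\theta$ strictly before time $t$, and estimate $\theta$ by
$$\hat\theta_t=\sum_jc_j\big(x_j+(j/t)^\beta\big).$$
The error $e_t=\hat\theta_t-\theta$ is distributed like $-t^{-\beta}\sum_jc_j(\Gamma_j^\beta-j^\beta)$. This series converges absolutely in $L^2$ by (\ref{lin}). The remainders in (\ref{lin}) contribute $O(\eps)$ in $L^2$. The linear terms contribute $\sum_ia_i(E_i-1)$, where
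$$a_i=\frac\beta\zeta\sum_{j\geq i}j^{-1-\beta}=\frac{i^{-\beta}}\zeta\,(1+O(1/i)),\qquad\sum_ia_i^2=\frac{\zeta+O(1)}{\zeta^2}\sim2\eps .$$
The fourth moment of this linear part is at most $9(\sum a_i^2)^2$. Hence $e_t^2/\sigma_t^2$, whose law does not depend on $t$, has mean tending to $1$ and is uniformly integrable as $\eps\to0$.

Consider the policy which stops at the first record $(t,x)$ with $t>\eps$ and $x>\hat\theta_t-y^*_t$. Since $\sum c_j=1$, it uses only times and gaps, and so is invariant. Errors before time $\eps$ contribute $O(\eps)$ to the regret. At a later time the policy can err only if the box area is between $t_F$ and $(t_F^\beta-(1-t)^\beta e_t)_+^\alpha$. By Lemma \ref{Lreg} and (\ref{mecke}),
$$\R\leq O(\eps)+\int_\eps^1\frac{E\,\Psi((1-t)^\beta e_t)}{1-t}\,\dd t,\qquad\Psi(z)=\left|\int_{t_F}^{(t_F^\beta-z)_+^\alpha}\Delta(b)\,\dd b\right| .$$
We have $\Psi(z)\leq Cz^2$ for all $z$, uniformly in $1\leq\alpha\leq2$. For $|z|\leq1$ this holds because $\Delta$ is Lipschitz and vanishes at $t_F$. For $|z|>1$ it holds because $|\Delta|\leq1$. Moreover $\Psi(z)\sim cz^2/2$ as $z,\eps\to0$, by (\ref{slope}).

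Since $2\beta\geq1$, the integrand is $O(\sigma_t^2)$ everywhere. By uniform integrability it is $(c/2+o(1))\sigma_t^2$ on $K$. Now (\ref{sig}) gives $\R\leq(c+o(1))\eps\ell$. $\Box$

\sub{4.3 The uniform tail.} Let $\alpha=1$. Then $\xi_1(t)$ is independent of the gaps and the times, and later record times depend on the past only through $\xi_1(t)$. Given the shape at a record time $t$, the probability of no record in $]t,s]$ is therefore $Ee^{-(s-t)\xi_1(t)}=t/s$, whatever the shape. So stopping wins with probability $t$, and the next record time has density $t/s^2$. This is the classical no-information problem, and $w(-1)=1/e$, in agreement with \cite{Stewart,SamU}.

Let $\alpha\neq1$. The first record after time $1/e$, at time $\rho$ say, is the best atom with probability $1/e$. We improve on this policy. Given $\rho=t$ the depths have their unconditional law. The advantage of stopping at $\rho$ over stopping at the next record is
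$$Y_t=(p_0-p_1)((1-t)\xi_1(t)),\qquad EY_t=t-t\log(1/t),$$
and the mean vanishes at $t=1/e$. Let $A_t=\{y_2(t)-y_1(t)>1\}$. Then
$$P(A_t\,|\,\xi_1(t)=\xi)=\exp\big(-t((\xi^\beta+1)^\alpha-\xi)\big),$$
which is strictly monotone in $\xi$ because $\alpha\neq1$. As $p_0-p_1$ changes sign exactly once, $E[Y_t;A_t]\neq0$ at $t=1/e$.

Replacing $A_t$ by its complement if necessary, we get $E[Y_t;A_t]<0$ at $t=1/e$. By continuity this holds on some interval $[1/e,t_0]$. Now skip $\rho$ and take the next record whenever $\rho\leq t_0$ and $A_\rho$ occurs. This policy uses only times and gaps, and wins with probability greater than $1/e$. Together with (\ref{regular}) we obtain $w\geq1/e$ and Theorem \ref{T2}(iii).

\sub{4.4 The return of Petruccelli's constant.} The gaps carry the same information as the variables
$$g_j=(\xi_j^{1/\alpha}-\xi_1^{1/\alpha})^\alpha,\qquad j\geq2,$$
and $g_j\to\xi_j$ as $\alpha\to0$. This suggests a limit in which the observer knows every depth except that of the current record. We first solve the limit problem.

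Let $\rho_1<\rho_2<\ldots$ be the records after $\delta$. Let $B_i$ be their box areas, and $C_i=(1-\rho_i)\xi_2(\rho_i)$. Given the times and all depths but the least, $B_i$ is distributed like $C_iU$ with $U$ uniform. Given the past, $C_{i+1}$ is distributed like $(B_i-E)_+$ with $E$ exponential, where $0$ means that no record follows. So $(C_i)$ is a Markov chain. Its stopping reward and transition function are
$$q_0(b)=Ep_0(bU)=\frac{1-e^{-b}}b\,,\qquad P(bU-E\geq s)=\frac{e^{s-b}+b-1-s}{b}\quad(0<s\leq b).$$

These are exactly the reward and the transition function of the $Q$-process of \cite[Sections 3.1--3.2]{Gn}, which arises there from a random horizon. It is shown there that it is optimal to stop at the first state below $t_P=2.11982\ldots$, and that the continuation value $u$ is continuous with $u(\infty)=v_P$. Put
$$h=\max(q_0,u),\qquad h_+(b)=\int_0^be^{-x}h(b-x)\,\dd x .$$
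The optimality equation reads $Eh_+(bU)=u(b)$. The value of the limit problem is $u_\delta=E[h(C_1);\,\rho_1\mbox{ exists}]$. As $\delta\to0$ we have $C_1\to\infty$, so $u_\delta\to v_P$.

The invariant policy `stop at the first record after $\delta$ with $(1-t)g_2\leq t_P$' agrees with the optimal limit policy with probability tending to one as $\alpha\to0$. Hence $\liminf w(\gamma)\geq v_P$ as $\gamma\to-\infty$.

For the opposite bound we need a total variation estimate. Let $\alpha<1$ and condition on $\xi_1(t)=z$. Then $(\xi_j)_{j\geq2}$ is a Poisson process with intensity $t\,1_{\{g>z\}}$, and $(g_j)_{j\geq2}$ is a Poisson process with intensity $t\Phi'(g)$, where
$$\Phi(g)=(g^{1/\alpha}+z^{1/\alpha})^\alpha-z,\qquad0<\Phi'<1 .$$
Since $\Phi(g)-g\to-z$ as $g\to\infty$, both $\int_0^z\Phi'$ and $\int_z^\infty(1-\Phi')$ equal $(2^\alpha-1)z$. Averaging (\ref{tv}) over $z$, we find
\begin{equation}\label{delay}
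\big\|(\xi_1,g_2,g_3,\ldots)-(\xi_1,\xi_2,\xi_3,\ldots)\big\|\leq2(2^\alpha-1).
\end{equation}

Take an invariant policy $\tau$. At a cost of at most $\delta$ we may assume that it starts at $\delta$. Telescoping gives
$$W(\tau)=u_\delta+E\sum_i\Big(1_{\{\tau=\rho_i\}}\big(p_0(B_i)-h(C_i)\big)+1_{\{\tau>\rho_i\}}\big(h_+(B_i)-h(C_i)\big)\Big).$$
Write the expectation by the last form of (\ref{mecke}), as an integral over $[\delta,1]$ against $\dd t/t$. The two indicators are functions of the times and of $(g_j)$.

First replace $h((1-t)\xi_2)$ by $h((1-t)g_2)$. By dominated convergence the error tends to $0$ as $\alpha\to0$, uniformly in $\tau$. Next replace $(\xi_1,(g_j))$ by $(\xi_1,(\xi_j))$. By (\ref{delay}) the error is at most $4(2^\alpha-1)\log(1/\delta)$. Now the indicators do not involve $\xi_1$, which is uniform on $[0,\xi_2]$ given everything else. Averaging over $\xi_1$ turns the two brackets into $q_0-h\leq0$ and $u-h\leq0$.

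Therefore $\limsup w(\gamma)\leq u_\delta+\delta$ as $\gamma\to-\infty$. Letting $\delta\to0$ proves (iv) and completes the proof of Theorem \ref{T2}. $\Box$

\section{Extensions and complements}

\sub{5.1 Imitating an informed observer.} Lemmas \ref{Lshape} and \ref{Lim} do not depend on the objective.

\begin{theorem}\label{T3}
Let $\sigma$ be any stopping rule for $\Pi$ which either selects an atom or makes no choice, and let $\eta>0$. There is one sequence of affine invariant rules such that
$$\liminf_{n\to\infty}P(\tau_n\mbox{ imitates }\sigma)\geq1-\eta\qquad\mbox{for all }G\in\bigcup_{\gamma\geq-1/2}\D_\gamma .$$
If $\sigma$ is a policy with parameters $\delta,m$, then $\tau_n$ stops only at indices $j>\delta n$ of relative rank at most $m$.
\end{theorem}
\pf For small $\delta$ and large $m$, the rule $\sigma$ agrees with a policy with probability close to one. By Lemma \ref{Lshape} this policy is $\gamma$-invariant for every $\gamma\geq-1/2$. Apply Lemma \ref{Lim} at each such $\gamma$, and partition $[-1/2,\infty[$ as in Section 3.2.

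Use $\max(\hat\gamma,-1/2)$, computed from the first $\lfloor\sqrt n\rfloor$ observations, to choose among the resulting rules. Apply the chosen rule to the whole sample. This is legitimate because $\sqrt n<\delta n$ for large $n$. Asymptotically at most two of the rules can be chosen, and a union bound finishes the proof. $\Box$

\medskip
For bounded nondecreasing losses $q({\rm rank})$, the full-information optimum converges to the optimum for $\Pi$ \cite{GnRank}. Theorem \ref{T3} shows that this limit can be approached without knowledge of $G$ whenever $\gamma\geq-1/2$.

\sub{5.2 Robbins' problem.} Let $v_R$ be the limit of the least expected rank when $G$ is known. It equals the least expected rank for $\Pi$ \cite{GnRank}, and $v_R<2.33$ \cite{BF}. The optimal rank rule has expected rank below $3.87$ for every $n$, with limit $3.8695\ldots$ \cite{CMRS}.

\begin{corollary}
For every $\eta>0$ there is one sequence of affine invariant rules whose expected rank has upper limit at most $v_R+\eta$, for all $G\in\D_\gamma$ and all $\gamma\geq-1/2$.
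\end{corollary}
\pf Let $\sigma$ select an atom of rank $R$ with $ER\leq v_R+\eta/3$. We first show that $P(\sigma>1-s)=o(s)$ as $s\to0$. With probability $1/e$, independently of the past, no atom after time $1-s$ has depth below $1/s$. Except with probability $o(s)$, at least $1/(2s)$ earlier atoms do. Hence
$$E[R;\,\sigma>1-s]\geq\frac{P(\sigma>1-s)-o(s)}{2es}\,,$$
and the left side tends to $0$.

For small $s$, let $\tau$ be the policy which follows $\sigma$ if $\sigma$ selects a candidate before $1-s$, and otherwise makes no choice. Take $\delta$ and $m$ so that $P(\tau=\infty)=o(s)$. Imitate $\tau$ by Theorem \ref{T3}, with failure probability $\eta'\leq s^2$, up to the index $n_0=\lceil(1-s)n\rceil$. If no choice has been made by then, an event we call $A$, apply the optimal rank rule to the last $n-n_0$ observations. We have $\limsup_nP(A)=o(s)$.

Choices made by successful imitation contribute at most $ER$ to the expected rank. Consider next the choices made up to $n_0$ when imitation fails. An observation with index $j>\delta n$ and relative rank $i$ has a final rank with conditional second moment at most $i(i+1)/\delta^2$, and each relative rank has probability $1/j$. Summing over $j>\delta n$ and $i\leq m$ gives a bound $C(m,\delta)$. By the Cauchy--Schwarz inequality these choices contribute at most $(C(m,\delta)\eta')^{1/2}$ in the limit. This is below $\eta/3$ for small $\eta'$.

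Finally, let $X$ be the choice of the rank rule and $Y=1-G(X)$. It is independent of the first $n_0$ observations, and $EY\leq3.87/(n-n_0+1)$. Given $Y$, the number of those observations above $X$ is binomial with parameters $n_0$ and $Y$. Splitting this number into its conditional mean and the rest, we bound the contribution of $A$ by
$$3.87\,P(A)+3.87\,P(A)/s+(3.87\,P(A)/s)^{1/2}.$$
Its upper limit is below $\eta/3$ for small $s$. $\Box$

\sub{5.3 Expected value with heavy tails.} Let $V_n(G)=\sup_\tau EX_\tau$ be the optimum when $G$ is known. The next result covers the Fr\'echet domain, to which the optimality of rank rules in \cite{GZ} does not extend.

\begin{corollary}
For every $\eta>0$ there is one sequence of rules with
$$\liminf_{n\to\infty}EX_{\tau_n}/V_n(G)\geq1-\eta$$
for all $0<\gamma<1$ and all $G\in\D_\gamma$ supported by $[0,\infty[$.
\end{corollary}
\pf The sequence $b_n=G^{-1}(e^{-1/n})$ is regularly varying, and $G^{-1}(e^{-\xi/n})/b_n\to\xi^{-\gamma}$. Kennedy and Kertz \cite{KK} proved that $V_n(G)\sim(1-\gamma)^{-\gamma}b_n$. The depth $\xi$ of the first atom with $(1-t)\xi\leq a$ satisfies
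$$E\xi^{-\gamma}=\frac{a^{1-\gamma}}{(1-\gamma)(a+\gamma)}\,,$$
which equals $(1-\gamma)^{-\gamma}$ for $a=1-\gamma$.

Fix $\gamma$ and this rule, and approximate the rule by a policy. For $\gamma'$ near $\gamma$ the variables $\xi^{-\gamma'}$ are uniformly integrable, with means continuous in $\gamma'$. So Lemmas \ref{Lshape} and \ref{Lim}, with Fatou's lemma, give rules that satisfy the assertion for all indices near $\gamma$. Join them as in Section 3.2, using a locally finite partition of $]0,1[$. Setting aside $\lfloor\sqrt n\rfloor$ observations does not change the asymptotics of $b_n$. $\Box$

\sub{5.4 What remains open.} For $\gamma<-1/2$, $\gamma\neq-1$, we have characterised $w(\gamma)$ by (\ref{w}) but have no closed formula for it. Given the first $k$ gaps $z_j=y_j-y_1$ at time $t$, the density of $y_1$ is proportional to
$$e^{-t(y+z_k)^\alpha}\prod_{j=1}^k(y+z_j)^{\alpha-1}.$$
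Unless $\alpha=1$ this involves every gap, so a reduction to a one-dimensional chain seems unlikely. We conjecture that $w$ decreases on $]-\infty,-1]$ and increases on $[-1,-1/2]$.

\end{document}
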